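# Bounds between the nonlinear and spin-glass susceptibilities of site-diluted Ising systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear susceptibility $\chi_3$ and the spin-glass susceptibility $\chi_{sg}$ of site-diluted Ising systems are compared analytically, in zero field, with bounds that are uniform in system size and in temperature $T$. The main result concerns randomly placed spins with RKKY interactions, cut off at an arbitrarily large multiple of the mean spacing and subject to arbitrarily weak bond noise. At any sufficiently small fixed concentration, $-T^3\chi_3$ is proved to lie between $c\chi_{sg}-K(1+T\sqrt N)$ and $K\chi_{sg}\ln^2L$, for $N$ spins in a cube of side $L$. The two susceptibilities therefore have the same finite-size exponent $2-\eta$ whenever $\eta<1/2$. For independent bonds with a weakly asymmetric distribution, both the logarithm and the $\sqrt N$ term are removed. For the diluted fcc antiferromagnet, only a lower bound is obtained.

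## I. INTRODUCTION

Simulations and experiments detect a spin-glass (SG) transition through different quantities. Simulations follow the growth of $\chi_{sg}$, the sum of squared spin correlations. Experiments follow the coefficient $\chi_3$ in the response of the magnetization to a uniform field,

$$m=\chi_1H+\chi_3H^3+\cdots. \tag{1}$$

For the Edwards-Anderson (EA) model [1] with independent, symmetrically distributed bonds, the two are tied by Chalupa's relation [2],

$$-T^3\chi_3=\chi_{sg}-\tfrac23 . \tag{2}$$

Its proof rests on gauge symmetry: reversing all bonds at one site leaves the bond distribution unchanged. That symmetry is lost when the bonds are determined by random spin positions, as they are in real materials.

Fernández [3] tested Eq. (2) by Monte Carlo simulation of three site-diluted systems of linear size up to 12. He found it to hold approximately for Ruderman-Kittel-Kasuya-Yosida (RKKY) interactions. In the fcc antiferromagnet and in dipolar systems, the two sides differed by orders of magnitude but seemed to diverge alike.

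Analytical support has been indirect. The RKKY and EA models have been argued to share a universality class [4]. Site disorder has been treated by replica field theory [5], and $\chi_3$ has been computed for asymmetric bonds in mean-field and Bethe-type theories [6]. Nishimori's gauge method [7] gives rigorous bounds on the *linear* susceptibility for asymmetric bonds [8]. We know of no earlier proof, in finite dimensions and without gauge symmetry, that $\chi_3$ and $\chi_{sg}$ have the same exponent at an SG transition.

This paper gives such a proof. All systems below have the Hamiltonian

$$\mathcal H=-\sum_e J_es_e , \tag{3}$$

where $e=\{i,j\}$ runs over pairs of occupied sites, $s_e=s_is_j$, and $s_i=\pm1$. Sites of a periodic lattice are occupied independently with probability $x$, and $N$ is the mean number of spins.

The paper is arranged as follows. Section II extends Eq. (2) to an exact identity for any random gauge transformation that preserves the bond distribution. Section III contains three results.

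- Theorem 1 bounds $\chi_3$ on both sides by $\chi_{sg}$ for dilute RKKY systems.
- Theorem 2 gives sharper bounds, which survive the infinite-volume limit, for weakly asymmetric independent bonds.
- Theorem 3 gives a one-sided bound for the fcc model of Ref. [3].

Section IV supplies the main step behind Theorem 1, namely that random positions generate an *exact* gauge symmetry of small clusters of spins. Section V concludes.

These results fall short of proving everything suggested in Ref. [3]. Theorem 1 needs a cutoff and nonzero noise, and its threshold concentration is not explicit. Theorem 3 bounds $\chi_3$ only up to a cumulant that we do not control. Dipolar systems are not treated. The existence of a transition is neither assumed nor proved.

We set $k_B=\mu_B=1$. The letters $c$ and $K$ denote positive constants, which may change from line to line but never depend on system size or on $T$.

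## II. PROCEDURE

Zero-field thermal averages and variances are written $\langle\cdots\rangle$ and $\mathrm{Var}_T$. Disorder averages are written $\mathbb E$. Let $M=\sum_is_i$, $C_{ij}=\langle s_is_j\rangle$, and

$$u_{ijkl}=\langle s_is_js_ks_l\rangle-C_{ij}C_{kl}-C_{ik}C_{jl}-C_{il}C_{jk}.$$

Then $|u_{ijkl}|\le4$, $u_{iiii}=-2$, and

$$N\chi_{sg}=\mathbb E\,\mathrm{tr}\,C^2,\qquad 6NT^3\chi_3=\mathbb E\sum_{ijkl}u_{ijkl}. \tag{4}$$

Note that $\chi_{sg}$ lies between 1 and the number of lattice sites.

For signs $\tau_i=\pm1$, let $J^\tau_{ij}=\tau_i\tau_jJ_{ij}$. Suppose $\tau$ is drawn from a distribution that may depend on $J$ and on auxiliary random data. Let $G_{ij}$ and $U_{ijkl}$ be formed from this conditional distribution just as $C_{ij}$ and $u_{ijkl}$ are formed from the thermal one.

**Lemma 1.** *If $J^\tau$ has the same distribution as $J$, then*

$$-NT^3\chi_3=\mathbb E\Big[\mathrm{tr}(GCGC)-\tfrac12\mathrm{Var}_T(s\cdot Gs)-\tfrac16\sum_{ijkl}U_{ijkl}u_{ijkl}\Big]. \tag{5}$$

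*Proof.* We may replace $J$ by $J^\tau$ in Eq. (4), which multiplies $u_{ijkl}$ by $\tau_i\tau_j\tau_k\tau_l$. Since $u$ is symmetric in its indices, averaging over $\tau$ gives

$$6NT^3\chi_3=\mathbb E\sum_{ijkl}(3G_{ij}G_{kl}+U_{ijkl})u_{ijkl}.$$

By the definition of $u$, $\sum G_{ij}G_{kl}u_{ijkl}=\mathrm{Var}_T(s\cdot Gs)-2\,\mathrm{tr}(GCGC)$. ∎

One special case will be used repeatedly. Suppose the spins are partitioned into random clusters $A$ such that, given the partition, the distribution of $J$ is invariant under every $\tau$ that is constant on clusters. We call this a *cluster gauge symmetry*.

Give each cluster an independent fair sign. Then $G_{ij}=1$ and $U_{ijkl}=-2$ when all indices belong to one cluster, and both vanish otherwise. Let $M_A=\sum_{i\in A}s_i$, let $\Pi$ be the set of pairs that lie within a cluster, and put

$$X=\sum_{A,A'}\langle M_AM_{A'}\rangle^2,\qquad Y=\sum_{e\in\Pi}s_e .$$

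Equation (5) becomes

$$-NT^3\chi_3=\mathbb E\Big[X-2\,\mathrm{Var}_TY+\tfrac13\sum_A\sum_{ijkl\in A}u_{ijkl}\Big]. \tag{6}$$

This reduces to Eq. (2) when every cluster is a single spin.

Bond noise will be drawn from the logistic density $\frac12\,\mathrm{sech}^2\xi$. Its characteristic function is $\prod_{n\ge1}(1+t^2/4n^2)^{-1}$, so we can write

$$\xi=\lambda/2+\lambda'/4+\xi'', \tag{7}$$

where the three terms are independent, $\lambda$ and $\lambda'$ have density $\frac12e^{-|\lambda|}$, and $\xi''$ is symmetric.

## III. RESULTS

### A. Randomly placed spins with RKKY interactions

Take a simple cubic lattice of $L^3$ sites with unit spacing. Fix a wave number $k_0>0$, numbers $\rho>0$ and $\delta>0$, and a continuous cutoff function $\theta:[0,\infty)\to[0,1]$ that vanishes on $[1,\infty)$. Let $\ell=\lceil(\rho/x)^{1/3}\rceil$, and let $L\ge4\ell$ be a multiple of $2\ell$.

Divide the lattice into cubic *blocks* of side $\ell$. Distances between blocks are measured in block units with the maximum norm, so each block has 26 adjacent ones. Let $d_{ij}$ be the larger of 1 and the distance between the blocks of $i$ and $j$. The couplings are

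$$J_{ij}=\theta(r_{ij}/\ell)\,\frac{\cos k_0r_{ij}}{r_{ij}^3}+\sigma_{ij}\xi_{ij},\qquad \sigma_{ij}=\frac{\delta}{(\ell d_{ij})^3}, \tag{8}$$

with independent logistic variables $\xi_{ij}$.

The couplings of Ref. [3] have $k_0=2\pi$, no cutoff and no noise. To compare the two models, take $\theta=1$ on $[0,\frac12]$. Typical couplings between neighboring spins are of order $x$. The mean sum of squared couplings per spin is $O(x^2/\rho)$ for the discarded tail and $O(\delta^2x^2/\rho)$ for the noise. Both are negligible beside $x^2$ when $\rho$ is large and $\delta$ is small. Each spin then has of order $\rho$ bonds whose signs are set by geometry.

**Theorem 1.** *For every $k_0,\rho,\delta,\theta$ there is an $x_0>0$ with the following property. For each $0<x<x_0$ there are $c,K>0$ such that, for all admissible $L$ and all $T>0$,*

$$c\,\chi_{sg}-K\big(1+T\sqrt N\big)\ \le\ -T^3\chi_3\ \le\ K\chi_{sg}\ln^2\frac{3L^3}{\chi_{sg}} . \tag{9}$$

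The concentration stays fixed as $L\to\infty$, so Eq. (9) applies at a critical point. Along any sequence of sizes and bounded temperatures, and for any $\eta<1/2$, it gives

$$\chi_{sg}=L^{2-\eta+o(1)}\quad\Longleftrightarrow\quad-T^3\chi_3=L^{2-\eta+o(1)}. \tag{10}$$

This is the scaling examined in Ref. [3]. The estimate obtained there, $\eta=-0.5(4)$, and the EA value, $\eta\simeq-0.39$ [9], both lie in the required range. Equation (9) also shows that $-\chi_3$ is of order $N$ if and only if $\chi_{sg}$ is.

The theorem rests on the following proposition, which is proved in Sec. IV. We write $A_i$ for the cluster of spin $i$, and $w_i$ for the number of blocks that $A_i$ meets.

**Proposition 1.** *For $x<x_0$, the couplings (8) can be generated together with a partition of the spins into clusters, so that:*

*(a) there is a cluster gauge symmetry;*

*(b) $\mathbb E\sum_i\mathbf 1(w_i\ge n)\le L^3e^{-n}$ for all $n\ge2$;*

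*(c) given $J$, any two spins are both single-spin clusters with probability at least $c$;*

*(d) the variables $\lambda'_e$ of Eq. (7) are independent of the positions, the partition and the rest of the noise.*

*Proof of Theorem 1.* By (a), Eq. (6) holds. Since $|A_i|\le\ell^3w_i$, property (b) bounds its last term in absolute value by $\frac43\mathbb E\sum_i|A_i|^3\le KN$.

Keeping only single-spin clusters in $X$ and using (c), we get

$$\mathbb EX\ge cN\chi_{sg}. \tag{11}$$

In the other direction, the Cauchy-Schwarz inequality gives, for any $t>0$,

$$X\le\sum_{ij}|A_i||A_j|C_{ij}^2\le t^2\,\mathrm{tr}\,C^2+2L^3\sum_i|A_i|^2\,\mathbf 1(|A_i|>t).$$

Hence $\mathbb EX/N\le t^2\chi_{sg}+KL^3e^{-ct}$, by (b). Choose $t=c^{-1}\ln(3L^3/\chi_{sg})$. Since $\mathrm{Var}_TY\ge0$ and $\chi_{sg}\ge1$, the upper bound in Eq. (9) follows.

It remains to bound $\mathrm{Var}_TY$. Let $\mathbb E'$ average over the $\lambda'_e$ alone. By (d), $\Pi$ is fixed under this average. Integration by parts gives $\mathbb E'[F\,\mathrm{sgn}\,\lambda'_e]=\mathbb E'[\partial F/\partial\lambda'_e]$, and

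$$\frac{\partial\langle Y\rangle}{\partial\lambda'_e}=\frac{\sigma_e}{4T}\big(\langle Ys_e\rangle-\langle Y\rangle\langle s_e\rangle\big).$$

Summing over $e\in\Pi$ and using $|Y|\le|\Pi|$, we obtain

$$\mathbb E'\,\mathrm{Var}_TY=4T\,\mathbb E'\Big[\langle Y\rangle\sum_{e\in\Pi}\frac{\mathrm{sgn}\,\lambda'_e}{\sigma_e}\Big]\le4T\,|\Pi|\Big(\sum_{e\in\Pi}\sigma_e^{-2}\Big)^{1/2}.$$

Now $|\Pi|^2\le L^3\sum_i|A_i|^2$. Also $d_{ij}\le w_i$ within a cluster, so $\sum_\Pi\sigma_e^{-2}\le K\sum_iw_i^7$. By (b), the means of these two quantities are at most $KN^2$ and $KN$. The Cauchy-Schwarz inequality gives $\mathbb E\,\mathrm{Var}_TY\le KTN^{3/2}$. Together with Eq. (11), this proves the lower bound. ∎

### B. Site-diluted systems with weakly asymmetric bonds

Here the lattice and the concentration are arbitrary. Given the occupied sites, let the bonds be independent, with densities $p_e=\exp(-V_e+g_e)$. The function $V_e$ is even, $g_e$ is odd, and both are twice continuously differentiable. Assume that

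$$V_e''>0,\qquad|g_e|\le b_e,\qquad|g_e''|\le b_eV_e'',\qquad g_e'^2\le b_e^2V_e'', \tag{12}$$

and that $\sum_jb_{ij}\le B$ for every spin $i$ in every sample.

An example is $J_e=\bar J_e+\sigma_e\xi_e$, with any deterministic $\bar J_e$. In the variable $t=J/\sigma$, with $\mu=\bar J/\sigma$ and $S_\pm=\mathrm{sech}^2(t\pm\mu)$, one finds

$$g=\ln\frac{\cosh(t+\mu)}{\cosh(t-\mu)},\quad V''=S_++S_-,\quad g''=-V''\tanh g,\quad g'^2=S_+S_-\sinh^22\mu .$$

Thus $|g|\le2|\mu|$ always, and Eq. (12) holds with $b=2|\mu|$ if $2|\mu|\le1$.

**Theorem 2.** *If $B\le1/6$, then for all sizes and all $T>0$,*

$$(1-3B)^2\chi_{sg}-\tfrac23-KB\ \le\ -T^3\chi_3\ \le\ (1+3B)^2\chi_{sg}-\tfrac23+KB, \tag{13}$$

*where $K$ is an absolute constant.*

In the infinite system, therefore, one susceptibility diverges if and only if the other does, and with the same exponent. Equation (2) is recovered as $B\to0$.

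*Proof.* We fix the occupied sites, $n$ in number, and average over them at the end.

*Step 1: the gauge.* Following Nishimori [7], draw $\tau$ with probability

$$\exp\Big[\sum_eg_e(J_e)\tau_e\Big]\Big/Z_g(J),$$

where $\tau_e=\tau_i\tau_j$ and $Z_g$ is the normalization. The joint density of $J$ and $\tau$ is

$$\exp\Big\{\sum_e\big[-V_e(J_e)+g_e(J_e)(1+\tau_e)\big]\Big\}\Big/Z_g(J).$$

It is unchanged by $J\to J^\tau$, so Lemma 1 applies.

*Step 2: correlations of $\tau$.* The estimates of this step hold for every $J$. We use the random-cluster representation [10]: given $\tau$, open each bond with $g_e\tau_e>0$ with probability $1-e^{-2|g_e|}\le2b_e$. Given the open bonds, relative signs within each open cluster are fixed, and different clusters flip independently.

The conditional mean $\epsilon_{ij}$ of $\tau_i\tau_j$ is thus $\pm1$ if $i$ and $j$ are connected, and 0 otherwise. Counting paths gives $\sum_{j\ne i}|G_{ij}|\le2B/(1-2B)\le3B$. The eigenvalues of $G$ lie in $[1-3B,1+3B]$, and so

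$$(1-3B)^2\,\mathrm{tr}\,C^2\le\mathrm{tr}(GCGC)\le(1+3B)^2\,\mathrm{tr}\,C^2. \tag{14}$$

Take a second, primed copy of the signs and open bonds. Let $W_i$ be the cluster of $i$ formed by bonds that are open in either copy. It is dominated by a percolation cluster with bond probabilities $4b_e$. Its mean size is therefore at most $1/(1-4B)$.

If $|W_i|>r$, then the first $r$ sites of an exploration of $W_i$ have produced at least $r$ new sites. Chernoff's bound gives

$$\Pr(|W_i|>r)\le(4Be^{1-4B})^r .$$

Consequently the mean of $|W_i|^3$ is at most $1+KB$.

Given the open bonds of one copy, the mean of $\tau_i\tau_j\tau_k\tau_l$ is

$$\epsilon_{ij}\epsilon_{kl}+\epsilon_{ik}\epsilon_{jl}+\epsilon_{il}\epsilon_{jk}-2\epsilon_{ijkl},$$

where $\epsilon_{ijkl}=\pm1$ if all four sites are connected, and 0 otherwise. Hence $U_{ijkl}$ is the mean of $-2\epsilon_{ijkl}$ plus three terms of the form $\epsilon_{ij}(\epsilon_{kl}-\epsilon'_{kl})$.

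Exchanging the two copies on $W_k$ preserves their joint weight, and it reverses the sign of such a term if $i\notin W_k$. If $i\in W_k$, the term vanishes unless $j$ and $l$ also lie in $W_k$. Therefore

$$|U_{ijkl}|\le8\Pr(j,k,l\in W_i).$$

Since $U_{iiii}u_{iiii}=4$, it follows that

$$\Big|\sum_{ijkl}U_{ijkl}u_{ijkl}-4n\Big|\le KBn. \tag{15}$$

The same exchange, applied to $\tau_e(\tau_f-\tau'_f)$, bounds $|\mathrm{Cov}(\tau_e,\tau_f)|$ by twice the probability that an end of $e$ and an end of $f$ share a cluster $W$. Thus

$$\sum_fb_f\,|\mathrm{Cov}(\tau_e,\tau_f)|\le\frac{4B}{1-4B}. \tag{16}$$

*Step 3: the thermal variance.* Draw $s$ from the thermal distribution, and let $\tilde J=J^s$. By gauge covariance,

$$s\cdot G(J)s=F(\tilde J),\qquad F=\sum_{ij}G_{ij}.$$

Summing over $s$ shows that $\tilde J$ has density $e^{-\Phi}$, with

$$\Phi=\sum_e\big[V_e(\tilde J_e)-\tilde J_e/T\big]+\ln Z(\tilde J)-\ln Z_g(\tilde J),$$

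where $Z$ is the thermal partition function. The discrete version of this distribution is discussed in Ref. [11]. For symmetric Gaussian disorder, the convexity of $\Phi$ has been exploited in Ref. [12]. Here we must control the additional term $\ln Z_g$.

The Hessian of $\ln Z_g$ has a diagonal part bounded by $|g_e''|\le BV_e''$, and a part $g_e'g_f'\,\mathrm{Cov}(\tau_e,\tau_f)$. For a vector $v$, put $z_e=\sqrt{V_e''}\,|v_e|$. By Eqs. (12) and (16), the quadratic form of the second part is at most

$$\sum_{ef}b_eb_fz_ez_f|\mathrm{Cov}(\tau_e,\tau_f)|\le\frac{4B}{1-4B}\sum_eb_ez_e^2\le\frac{4B^2}{1-4B}\sum_ez_e^2 .$$

The two parts together give at most $[B/(1-4B)]\sum z_e^2\le\frac12\sum z_e^2$. Since $\ln Z$ is convex, $\nabla^2\Phi\ge\frac12\,\mathrm{diag}(V_e'')$.

The Brascamp-Lieb inequality [13] states that, for a density $e^{-\Phi}$ with $\nabla^2\Phi>0$, the variance of $F$ is at most the mean of $\nabla F\cdot(\nabla^2\Phi)^{-1}\nabla F$. For $e=\{k,l\}$,

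$$\partial_eF=g_e'\sum_{ij}(U_{ijkl}+2G_{ik}G_{jl}),$$

so $|\partial_eF|\le K|g_e'|$ by Step 2. The mean thermal variance cannot exceed the total variance, and hence

$$\mathbb E\,\mathrm{Var}_T(s\cdot Gs)\le\mathrm{Var}\,F\le K\sum_eb_e^2\le KB^2n. \tag{17}$$

Inserting Eqs. (14), (15) and (17) into Eq. (5) proves the theorem. ∎

### C. Site-diluted antiferromagnet on an fcc lattice

We now take the fcc model of Ref. [3], with $J_{ij}=-J$ between nearest neighbors, on a periodic lattice made of whole cubic cells. Equation (4) can be rearranged as

$$-T^3\chi_3=\Delta-\kappa/6, \tag{18}$$

where

$$\Delta=\frac{\mathrm{Var}\langle M^2\rangle}{2N},\qquad\kappa=\frac{\mathbb E\langle M^4\rangle-3(\mathbb E\langle M^2\rangle)^2}{N}.$$

Here $\Delta$ measures sample-to-sample fluctuations of the linear susceptibility. The quantity $\kappa$ is the fourth cumulant per spin of the disorder-averaged distribution of $M$. In the undiluted EA model, $\Delta=\chi_{sg}-1$ and $\kappa=-2$.

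Call a spin *dangling* if it has exactly one occupied neighbor. Let $\chi^{\rm d}_{sg}$ be the part of $\chi_{sg}$ in which both spins are dangling.

**Theorem 3.** *For all $0<x<1$, all sizes and all $T>0$,*

$$\Delta\ge\tfrac1{16}(1-x)^2\,\big(\chi_{sg}^{\rm d}-4\big). \tag{19}$$

*If logistic noise $\sigma\xi_e$, with any $\sigma>0$, is added to each bond, then*

$$\Delta\ge e^{-96J/\sigma}(\chi_{sg}-1). \tag{20}$$

The idea behind Eq. (19), that dilution makes a uniform field act as a random one, is due to Fishman and Aharony [14].

*Proof.* The fcc lattice consists of four simple cubic sublattices, none of which contains a bond. Choose one of them, $S$. Let $S_1$ be the set of its sites that have exactly one occupied neighbor. Condition on all occupancies outside $S$, which determine $S_1$, and on those in $S\setminus S_1$. The occupancies $x_p\in\{0,1\}$, for $p\in S_1$, remain independent.

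Summing over a dangling spin produces the constant $2\cosh(J/T)$. Its presence therefore has no effect on the distribution of the other spins. It follows that $\langle M^2\rangle$ is a quadratic polynomial in the $x_p$. The coefficient of $x_px_q$ is $2\hat C_{pq}$, where $\hat C$ is computed with $S_1$ completely filled.

The products $(x_p-x)(x_q-x)$ are orthogonal to each other and to all linear terms. The conditional variance of $\langle M^2\rangle$ is thus at least $2x^2(1-x)^2\sum_{p\ne q}\hat C_{pq}^2$. Since $\hat C_{pq}=C_{pq}$ whenever both sites are occupied,

$$\mathrm{Var}\langle M^2\rangle\ge2(1-x)^2\,\mathbb E(D_S-n_S).$$

Here $n_S$ is the number of dangling spins in $S$, and $D_S$ is the sum of $C_{pq}^2$ over them, diagonal included.

For two replicas $s$ and $s'$, $D_S=\langle(\sum_ps_ps'_p)^2\rangle$. The Cauchy-Schwarz inequality then gives $N\chi^{\rm d}_{sg}\le4\,\mathbb E\sum_SD_S$. Averaging over the four sublattices, and using $\mathbb E\sum_Sn_S\le N$, we obtain Eq. (19).

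For Eq. (20), let $p$ be the bond density. Cut each bond independently with probability $\min[1,p(-J_e)/p(J_e)]\ge e^{-4J/\sigma}$. A cut bond has a symmetric conditional distribution, so the components formed by uncut bonds have a cluster gauge symmetry.

The variance of $\langle M^2\rangle$ under random cluster flips is $2\sum_{A\ne A'}\langle M_AM_{A'}\rangle^2$. Given the couplings, all bonds at two chosen spins, at most 24, are cut with probability at least $e^{-96J/\sigma}$. Keeping only single-spin clusters gives Eq. (20). ∎

If $\kappa$ stays bounded above, then $-T^3\chi_3$ diverges at least as fast as $\chi^{\rm d}_{sg}$. With arbitrarily weak noise, it then diverges at least as fast as $\chi_{sg}$. We have not proved that $\kappa$ is bounded.

## IV. GAUGE SYMMETRY FROM SITE DILUTION IN RKKY SYSTEMS

This section proves Proposition 1. The starting point is that a spin can be moved by many RKKY wavelengths while hardly changing its distances to other spins on the scale $\ell$. Such moves scramble the phases of its bonds and leave their amplitudes almost intact. We first make this precise, and then turn the approximate symmetry into an exact one.

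Call a pair *near* if its spins lie in the same block or in adjacent blocks. By Eqs. (7) and (8),

$$J_e=\sigma_e(y_e+\lambda_e'/4+\xi_e''),\qquad y_e=\mu_e+\lambda_e/2.$$

For near pairs, $\mu_e=a(r_e/\ell)\cos k_0r_e$, with $a(v)=\theta(v)/(\delta v^3)$. For all other pairs, $\mu_e=0$. Given the positions, $y_e$ has density $\psi(y_e-\mu_e)$, where $\psi(y)=e^{-2|y|}$. We shall use

$$\psi(y-\mu)\le e^{2|\mu-\mu'|}\,\psi(y-\mu'). \tag{21}$$

Give the blocks eight ordered colors, according to the parities of their three coordinates. Adjacent blocks then have different colors. Assign each near pair to the block of higher color among those of its two spins, or to their common block.

Let $y_Q$ collect the variables assigned to block $Q$. Given the positions, their density is

$$P_Q(y)=\prod_e\psi(y_e-\mu_e).$$

It depends only on the positions $\mathbf r_Q$ in $Q$ and on those in adjacent blocks of lower color.

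Divide each edge of a block into $n_c$ intervals whose lengths differ by at most one. This divides the block into $n_c^3$ *cells*. Let $\mathcal D$ record the number of spins in every cell, and label the spins within each cell at random. Given $\mathcal D$, positions in different cells are independent, and a spin that is alone in its cell is uniformly distributed over it. All the $\sigma_e$ are determined by $\mathcal D$.

Call $Q$ *regular* if the 27 blocks centered on $Q$ contain at most $n_0$ spins, and any two of these spins lie in cells at least $\alpha\ell$ apart.

**Lemma 2.** *For every $0<\varepsilon<1/2$ one can choose $n_0,\alpha,n_c$ and $x_0$ so that the following statements hold for $x<x_0$.*

*(i) A given block is irregular with probability at most $\varepsilon$.*

*(ii) For regular $Q$ there is a product $\nu_Q$ of even probability densities, determined by $\mathcal D$, such that*

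$$\mathbb E_{\mathbf r_Q}P_Q(y)\ge(1-\varepsilon)\,\nu_Q(y) \tag{22}$$

*for all $y$ and all positions outside $Q$ compatible with $\mathcal D$.*

*Proof.* For $x\le\rho$ we have $x\ell^3\le8\rho$. The mean number of spins in 27 blocks is therefore bounded, and Markov's inequality fixes $n_0$.

If $n_c\ge2/\alpha$, two spins whose cells are less than $\alpha\ell$ apart are within $3\alpha\ell$ of each other. For $\ell\ge1/\alpha$, the mean number of such pairs in the 27 blocks is at most an absolute constant times $\rho^2\alpha^3$. Taking $\alpha$ small proves (i).

For (ii), let $a_e$ be the value of $a$ at the rescaled distance between the two cells of the pair $e$. Define

$$\nu_Q(y)=\prod_e\int_0^{2\pi}\frac{d\phi}{2\pi}\,\psi(y_e-a_e\cos\phi).$$

Each factor is even. The function $a$ is bounded and uniformly continuous on $[\alpha,\infty)$, and there are at most $n_0^2$ pairs. By Eq. (21), we can fix $n_c$ so large that replacing each $a(r_e/\ell)$ by $a_e$ changes $P_Q$ by a factor between $e^{-\varepsilon/2}$ and $e^{\varepsilon/2}$.

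Consider $\prod_e\psi(y_e-a_e\cos\phi_e)/\psi(y_e)$ as a function of the angles $\phi_e$. It is Lipschitz and lies between two positive constants, uniformly in $y$ and $\mathcal D$. Such functions can be approximated uniformly by trigonometric polynomials with bounded degree and coefficients. As in Weyl's criterion [15], it therefore suffices to show that, for each nonzero integer vector $(z_e)$,

$$\mathbb E_{\mathbf r_Q}\exp\Big(ik_0\sum_ez_er_e\Big)\to0\qquad(\ell\to\infty), \tag{23}$$

uniformly over regular $\mathcal D$ and outside positions.

Choose a spin $p$ in $Q$ that belongs to a pair with $z_e\ne0$. Fix all other positions $\ell\mathbf v_j$, measured from a corner of $Q$. Up to a constant phase, the remaining average is the mean $I$ of $\exp[ik_0\ell f(\mathbf r/\ell)]$ over the sites $\mathbf r$ of the cell of $p$, where

$$f(\mathbf v)=\sum_jz_{pj}|\mathbf v-\mathbf v_j|.$$

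Suppose $|I|$ stays bounded away from zero along a sequence with $\ell\to\infty$. Pass to a subsequence along which the $\mathbf v_j$ converge and the rescaled cell tends to a cube $\Omega$. By regularity, the limiting points are distinct and at least $\alpha$ away from $\Omega$.

Fix an integer $h$. Shifting the cell by $t\le h$ lattice steps along the first axis changes $I$ by $o(1)$. It changes the phase of each term by $tk_0\partial_1f+o(1)$. Averaging over $t$ gives

$$\limsup|I|\le\frac1{|\Omega|}\int_\Omega\Big|\frac1h\sum_{t=1}^he^{itk_0\partial_1f(\mathbf v)}\Big|\,d^3v. \tag{24}$$

The function $\partial_1f$ is real analytic on the connected set $\mathbb R^3\setminus\{\mathbf v_j\}$. It is not constant, because it has no limit at a point $\mathbf v_j$ with $z_{pj}\ne0$. Hence $k_0\partial_1f$ is a multiple of $2\pi$ only on a set of measure zero.

By dominated convergence, the right side of Eq. (24) tends to zero as $h\to\infty$. This contradiction proves Eq. (23). ∎

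*Proof of Proposition 1.* The number $\varepsilon$ is a small absolute constant, to be specified in the proof of (b). Fix $x<x_0$.

*Splitting the densities.* Let $P_Q^0(y)=\prod_e\psi(y_e)$. At most $27\ell^6$ pairs are assigned to a block, and $|\mu_e|\le\ell^3/\delta$. By Eq. (21), there is a constant $0<\omega<1$, independent of $L$, such that $\omega P_Q^0\le P_Q\le P_Q^0/\omega$. We can therefore write

$$P_Q=\varepsilon\omega P_Q^0+(1-\varepsilon\omega)P_Q^1,$$

where $P^1_Q\ge(1-\varepsilon)P_Q$ is a probability density.

For regular $Q$, Eq. (22) then gives

$$\mathbb E_{\mathbf r_Q}P_Q^1=(1-2\varepsilon)\nu_Q+2\varepsilon R_Q ,$$

with a probability density $R_Q$. For irregular $Q$, set $R_Q=\mathbb E_{\mathbf r_Q}P^1_Q$. This kind of splitting is familiar from the theory of Markov chains [16].

*Generating a sample.* Given $\mathcal D$, mark the blocks independently. Each block is *silent* with probability $\varepsilon\omega$. A regular block that is not silent is *good* with probability $1-2\varepsilon$. All remaining blocks are *bad*.

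Now visit the blocks in order of increasing color, using fresh randomness for each.

- For a silent block, draw $y_Q$ from $P_Q^0$. Independently, draw $\mathbf r_Q$ uniformly among the positions allowed by $\mathcal D$.
- For a good block, draw $y_Q$ from $\nu_Q$. For a bad block, draw it from $R_Q$. In both cases, then draw $\mathbf r_Q$ among the allowed positions with weight proportional to $P_Q^1(y_Q)$.

After summing over its mark, and given the earlier blocks, $Q$ has uniform positions and variables $y_Q$ with conditional density $P_Q$. Finally, draw independently the $y_e$ of all pairs that are not near, and all the $\lambda'_e$ and $\xi''_e$. The result has exactly the distribution (8).

Call a block *tainted* if it is within distance 7 of a bad block. Call a pair *locked* if it is assigned to a tainted block that is not silent. The clusters are the connected components formed by locked pairs. They depend only on $\mathcal D$ and the marks, so (d) holds.

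*Property (a).* Condition on $\mathcal D$ and the marks. Apart from its own fresh randomness, a block uses only positions in adjacent blocks of lower color. A chain of adjacent blocks with decreasing colors has at most seven steps. The vector $y_Q$ of a bad block thus depends only on the randomness of tainted blocks.

The vector $y_Q$ of a good block depends only on its own randomness. That of a silent block is independent of every other variable.

It follows that the $y_e$ of unlocked pairs are mutually independent, symmetrically distributed, and independent of the locked ones. The same holds for the $J_e$. Flipping clusters reverses only unlocked couplings, which proves (a).

*Property (b).* Call a block *exposed* if it is within distance 8 of a bad block. A cluster with more than one spin meets a connected set of exposed blocks.

A block is bad with probability at most $3\varepsilon$, and hence exposed with probability at most $p_0=3\cdot17^3\varepsilon$. Exposure depends only on occupation numbers and marking variables within distance 9. Blocks at mutual distances of at least 19 are therefore exposed independently. Any set of $n$ blocks contains at least $n/37^3$ such blocks.

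At most $(26e)^n$ connected sets of $n$ blocks contain a given block. The probability that one of these sets is entirely exposed is at most

$$(26e)^n\,p_0^{\,n/37^3}\le e^{-n},$$

provided $\varepsilon$ is a sufficiently small absolute constant. Summing over blocks, each of which holds at most $\ell^3$ spins, proves (b).

*Property (c).* Given all positions and all noise variables, the blocks are silent independently, with probabilities

$$\varepsilon\omega P_Q^0/P_Q\ge\varepsilon\omega^2.$$

If the 27 blocks around a spin are silent, none of its pairs is locked. Hence (c) holds with $c=(\varepsilon\omega^2)^{54}$. ∎

## V. CONCLUSIONS

Chalupa's relation extends to the exact identity (5), which requires only a random gauge transformation that preserves the bond distribution.

In sufficiently dilute RKKY systems, with an arbitrarily distant cutoff and arbitrarily weak bond noise, the random positions supply such a transformation. The two susceptibilities then have the same finite-size exponent whenever $\eta<1/2$, and one is extensive exactly when the other is. For these systems, the equality of exponents that Ref. [3] inferred from small samples follows from bounds that hold for arbitrarily large ones. The constants in these bounds are not sharp, and they do not determine the ratio $-T^3\chi_3/\chi_{sg}$.

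For weakly asymmetric independent bonds, Eq. (2) holds with a relative error of order $B$, uniformly in size and temperature.

For the fcc antiferromagnet, dilution alone makes the sample-to-sample fluctuations of the linear susceptibility grow at least as fast as the SG susceptibility of the dangling spins. Two-sided bounds for that model, for dipolar systems, and for RKKY couplings without cutoff or noise remain open.
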